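\documentclass[11pt]{amsart}
\usepackage{amsfonts,amssymb,amsthm,amsmath}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{eg}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}

\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\F{{\mathbb F}}
\def\G{{\mathbb G}}
\def\A{\mathcal{A}}
\def\U{\mathcal{U}}
\def\O{\mathcal{O}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ord}{ord}

\title{Cluster manifolds that are not varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the union of the cluster tori of a cluster algebra need not be a
scheme of finite type, even in the absence of coefficients, and that its fourth
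Betti number can be infinite. For bipartite recurrent quivers with coefficients
of full rank, we prove that finite type is equivalent to an ADE condition.
\end{abstract}

\maketitle

\section{Introduction}

Each seed of a cluster algebra determines an algebraic torus, and these tori glue
to a smooth separated scheme $M$. This is the {\it cluster manifold} of Gekhtman,
Shapiro and Vainshtein \cite{GSV}, or the {\it cluster $\A$-variety} of Fock and
Goncharov \cite{FG}. Its ring of functions is the upper cluster algebra $\U$ of
\cite{BFZ}, and its complement in $\Spec \U$ is the deep locus studied in
\cite{BM,CGSS}.

This paper addresses the question of whether $M$ is a variety, that is, whether
finitely many of the tori suffice to cover it.

The answer is positive whenever $\U$ or the cluster algebra itself is Noetherian,
and then $M$ is quasi-affine (cf.\ \cite{Mul}). Speyer \cite{Spe} and Gross,
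Hacking and Keel \cite{GHK} found non-Noetherian upper cluster algebras, using
generic or principal coefficients. This alone does not decide the question: we
will see that the manifold of Speyer's example is a variety. In the case of full
rank, finitely many tori cover $M$ outside a subset of codimension two (cf.\
\cite{BFZ,GHK}), so the problem concerns subvarieties that the usual arguments
disregard. The description in \cite{GHK} of certain Poisson cluster schemes as
non-separated families of rational surfaces suggests that finiteness can fail over
special values of the coefficients. We do not know of a place where the question
is settled.

We show that finiteness fails even when there are no coefficients at all.

\begin{thm}\label{thm:example}
Let $Q$ be the oriented $4$-cycle whose arrows have multiplicities $2,3,2,3$, and
let $M$ be its cluster manifold, without frozen variables. Then $M$ is not covered
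by finitely many cluster tori. Over $\C$, the space $H^4(M(\C),\Q)$ is infinite
dimensional. In particular, $M(\C)$ is not homotopy equivalent to any complex
algebraic variety.
\end{thm}

Our method is to follow orders of vanishing. On a variety, the order of a non-zero
function at a smooth point is bounded independently of the point. We start at a
point where half of the variables in a cluster vanish, and show that the orders of
the variables grow without bound under repeated mutation. Tracking zeros along a
recurrence is the idea behind singularity confinement \cite{GRP,Hon}; here it is
applied in codimension two and higher.

The argument works for the bipartite recurrent quivers of Galashin and
Pylyavskyy \cite{GP1,GP2}. Such a quiver is given by two bipartite graphs $\Gamma$
and $\Delta$ on the same set of vertices, with commuting adjacency matrices. For
this class we obtain a complete answer.

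\begin{thm}\label{thm:ADE}
Let $Q$ be a connected bipartite recurrent quiver, equipped with frozen variables
such that the extended exchange matrix has full rank. Then the cluster manifold is
of finite type if and only if at least one of $\Gamma$ and $\Delta$ is a disjoint
union of Dynkin diagrams of type $A$, $D$ or $E$.
\end{thm}

The rank condition always holds for principal coefficients. In particular, the
cluster manifold with principal coefficients of the $Q$-system of a symmetric
Kac--Moody algebra is a variety exactly when the algebra is finite dimensional.

Both the number of vertices and the cohomological degree in
Theorem~\ref{thm:example} are the smallest possible, in the following sense.

\begin{prop}\label{prop:sharp}
The cluster manifold of a quiver with at most three mutable vertices is of finite
type, for any choice of frozen variables. For any quiver, if the extended exchange
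matrix has full rank, then $H^i(M(\C),\Q)$ is finite dimensional for $i \le 3$.
\end{prop}

As an application, we find a ring of invariants of the additive group whose finite
generation ideal, in the sense of Derksen and Kemper \cite{DK}, is not the radical
of a finitely generated ideal. We do not obtain a characterization of finite type
for arbitrary quivers (see Remark~\ref{rmk:open}).

The proofs are elementary, except that the `if' part of Theorem~\ref{thm:ADE}
relies on a finite generation theorem of Gross, Hacking, Keel and Kontsevich
\cite{GHKK}. The ground field $k$ is algebraically closed of characteristic zero
unless stated otherwise, and frozen variables are always inverted. The words {\it
finite type} refer to schemes, and never to the finiteness of the set of seeds.

\section{Cluster tori}

Fix integers $N \ge n \ge 1$ and a field $K$ of rational functions in $N$
variables over $k$. A {\it seed} $s$ consists of free generators $x_1,\dots,x_N$
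of $K$ and an integral $N \times n$ matrix $(b_{ij})$, the {\it extended exchange
matrix}, whose top $n \times n$ block $B$ is skew-symmetric. The {\it quiver} of
$s$ has vertices $1,\dots,n$ and $[b_{ij}]_+ := \max\{b_{ij},0\}$ arrows from $i$
to $j$. The elements $x_1,\dots,x_n$ are the {\it cluster variables} of $s$, and
the remaining ones are {\it frozen}. For $j \le n$ we set
$$
P_j := \prod_{i=1}^N x_i^{[b_{ij}]_+} + \prod_{i=1}^N x_i^{[-b_{ij}]_+}
\quad\text{and}\quad
\hat y_j := \prod_{i=1}^N x_i^{b_{ij}}.
$$
Mutation at $l \le n$ replaces $x_l$ by $x_l' = P_l/x_l$. It changes the sign of
row $l$ and column $l$, and replaces every other entry $b_{ij}$ by
\begin{equation}\label{eq:matrix}
b_{ij} + [b_{il}]_+[b_{lj}]_+ - [-b_{il}]_+[-b_{lj}]_+.
\end{equation}
The rank of the matrix is preserved \cite[Lemma~3.2]{BFZ}, and we speak of {\it
full rank} if it equals $n$. By \cite[Proposition~3.9]{FZ4}, we also have
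\begin{equation}\label{eq:yhat}
\hat y_l' = \hat y_l^{-1}
\quad\text{and}\quad
\hat y_j' = \hat y_j\,\hat y_l^{[b_{lj}]_+}(1+\hat y_l)^{-b_{lj}}
\quad\text{for } j \ne l.
\end{equation}

We fix an initial seed $s_0$ and consider only seeds obtained from it by
mutations. For a seed $s$, let $L_s := k[x_1^{\pm1},\dots,x_N^{\pm1}]$ and $\pi_s
:= x_1\cdots x_n$. The {\it upper cluster algebra} is $\U := \bigcap_s L_s$. The
{\it cluster algebra} $\A$ is the $k$-algebra generated by all cluster variables,
the frozen variables, and the inverses of the latter. By the Laurent phenomenon
\cite[Theorem~3.1]{FZ1} we have $\A \subseteq \U$, and therefore $\U[\pi_s^{-1}] =
L_s$.

\begin{defi}
The {\it cluster torus} of $s$ is the open subset $T_s := \Spec L_s$ of $\Spec
\U$. The {\it cluster manifold} is $M := \bigcup_s T_s$.
\end{defi}

The scheme $M$ is smooth, separated and locally of finite type over $k$, and
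$\O(M) = \U$. It is of finite type if and only if it is covered by finitely many
cluster tori.

\begin{rmk}\label{rmk:noetherian}
Suppose that the ideal generated by all the $\pi_s$, either in $\A$ or in $\U$, is
generated by $\pi_{s_1},\dots,\pi_{s_r}$. These elements then generate the unit
ideal of every $L_s$, so that $M = T_{s_1} \cup \dots \cup T_{s_r}$. In
particular, $M$ is of finite type if $\A$ or $\U$ is Noetherian.
\end{rmk}

Our obstruction to finite type is the following observation. We denote by
$\ord_p$ the order of vanishing at a closed point $p \in M$.

\begin{lem}\label{lem:bounded}
Let $0 \ne f \in \U$. Then $\ord_p(f)$ is bounded as $p$ ranges over the closed
points of any finite union of cluster tori.
\end{lem}

\begin{proof}
On $T_s$ the function $f$ is the product of a Laurent monomial and a non-zero
polynomial $g$, and $\ord_p(f) = \ord_p(g) \le \deg g$.
\end{proof}

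We next locate the points that can cause finite type to fail. Let $V_s \subseteq
\Spec\U$ be the open set where at most one cluster variable of $s$ vanishes, and
let $M_s := M \cap V_s$. For $i \le n$, let $R_i$ be the Laurent ring in the
variables of $s$ other than $x_i$. The localization of $\U$ at these variables
contains $R_i[x_i,x_i']$ and is contained in $R_i[x_i^{\pm1}] \cap
R_i[x_i'^{\pm1}]$. A Laurent polynomial $\sum a_e x_i^e$ with $a_e \in R_i$ lies
in this intersection only if $P_i^{-e}$ divides $a_e$ for all $e<0$. Hence the
localization is
\begin{equation}\label{eq:chart}
R_i[x_i,x_i'] \cong R_i[X,X']/(XX'-P_i)
\end{equation}
(cf.\ \cite[Lemma~4.1]{BFZ}). The spectra of these $n$ rings cover $V_s$. Thus
$V_s$ is of finite type, and $M_s$ is a smooth quasi-affine variety.

\begin{lem}\label{lem:pair}
Let $p$ be a point, not necessarily closed, of $M \setminus M_{s_0}$. Then there
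are a seed $s$ and distinct vertices $i,j$ with $b_{ij} = 0$ such that $x_i$ is the
only cluster variable of $s$ vanishing at $p$, and $P_i(p) = P_j(p) = 0$.
\end{lem}

\begin{proof}
Choose a sequence of mutations from a seed whose torus contains $p$ to the seed
$s_0$. It includes a mutation $s \to s'$, at some vertex $j$, with $p \in V_s$ and
$p \notin V_{s'}$. Then $x_j'$ and some $x_i$ with $i \ne j$ vanish at $p$, and no
other cluster variable of $s$ does. The exchange relations give $P_i(p) = P_j(p) =
0$. If we had $b_{ij} \ne 0$, then exactly one of the two monomials of $P_j$ would
vanish at $p$, which is impossible.
\end{proof}

The next statement is essentially contained in \cite{BFZ,GHK}.

\begin{cor}\label{cor:codim}
In the case of full rank, $M \setminus M_{s_0}$ has codimension at least two in
$M$. In particular, $\U = \O(M_{s_0})$.
\end{cor}

\begin{proof}
Let $p,s,i,j$ be as in Lemma~\ref{lem:pair}. Then $P_i$ and $P_j$ lie in $R_i$,
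where they are unit multiples of $1+\hat y_i$ and $1+\hat y_j$. The characters
$\hat y_i$ and $\hat y_j$ are independent, so $W := \{P_i = P_j = 0\} \subset
\Spec R_i$ has dimension $N-3$. In the chart \eqref{eq:chart}, which has dimension
$N$, the point $p$ lies on $\{x_i = P_j = 0\} \cong W \times \mathbb A^1$. The
last assertion follows because $M$ is smooth.
\end{proof}

\begin{cor}\label{cor:rank3}
If $n \le 3$, then $M$ is of finite type.
\end{cor}

\begin{proof}
If the quiver of some seed has no oriented cycles, then $\A$ is finitely generated
\cite[Theorem~1.20]{BFZ} and Remark~\ref{rmk:noetherian} applies. Otherwise every
quiver is an oriented $3$-cycle, so that $b_{ij} \ne 0$ for all distinct $i,j \le
n$. Then $M = M_{s_0}$ by Lemma~\ref{lem:pair}.
\end{proof}

This applies in particular to the example of \cite{Spe}, where $n=3$.

\section{Recurrent quivers}

Let $Q$ be a connected quiver with at least two vertices. Assume that $Q$ is
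bipartite, so that its vertex set is $I_0 \sqcup I_1$ and every arrow joins the
two parts. We read the index of $I_t$ modulo $2$. Let $\Gamma$ be the undirected
multigraph formed by the arrows from $I_0$ to $I_1$, and let $\Delta$ be the one
formed by the arrows from $I_1$ to $I_0$. Both have vertex set $I_0 \sqcup I_1$,
and we use the same letters for their symmetric adjacency matrices.

\begin{defi}[\cite{GP1}]
The quiver $Q$ is {\it recurrent} if $\Gamma\Delta = \Delta\Gamma$.
\end{defi}

The mutations at the vertices of $I_t$ commute. By \eqref{eq:matrix}, their
composition reverses the arrows between the two parts and creates the entries
$\pm(\Delta\Gamma-\Gamma\Delta)_{ij}$ for $i,j \in I_{t+1}$. Thus, for a recurrent
quiver, it simply reverses all arrows.

\begin{eg}\label{eg:cycle}
Let $Q$ have $a$ arrows $1 \to 2$, $b$ arrows $2 \to 3$, $a$ arrows $3 \to 4$ and
$b$ arrows $4 \to 1$, and let $I_0 = \{1,3\}$. Then $\Gamma/a$ and $\Delta/b$ are
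the matrices of the commuting permutations $(12)(34)$ and $(14)(23)$, so $Q$ is
recurrent. We have $\det B = (a^2-b^2)^2$. The quiver of
Theorem~\ref{thm:example} is the case $(a,b) = (2,3)$, with exchange relations
$$
x_1x_1' = x_2^2+x_4^3, \quad x_2x_2' = x_1^2+x_3^3, \quad
x_3x_3' = x_4^2+x_2^3, \quad x_4x_4' = x_3^2+x_1^3.
$$
\end{eg}

From now on $Q$ is recurrent. The following fact is standard in this context
(cf.\ \cite{Ste,GP2}).

\begin{lem}\label{lem:PF}
There are a vector $u = (u_i)$ with positive real entries and numbers
$\gamma,\delta \ge 0$ such that $\Gamma u = \gamma u$ and $\Delta u = \delta u$. We
have $\gamma<2$ if and only if $\Gamma$ is a disjoint union of ADE diagrams. In
that case all of its components have the same Coxeter number.
\end{lem}

\begin{proof}
Since $Q$ is connected, the Perron--Frobenius eigenspace of $\Gamma+\Delta$ is
spanned by a positive vector $u$. Both $\Gamma$ and $\Delta$ preserve this line.
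As $u$ is positive, $\gamma$ is the spectral radius of each component of $\Gamma$.
A connected multigraph has spectral radius less than $2$ exactly when it is an ADE
diagram, and the spectral radius is then $2\cos(\pi/h)$, where $h$ is the Coxeter
number \cite[Section~1.4]{GHJ}.
\end{proof}

Exchanging $I_0$ and $I_1$ exchanges $\Gamma$ and $\Delta$. We may therefore
assume, and will do so, that
$$
\gamma \le \delta.
$$

Let $s_0$ be a seed with quiver $Q$ and arbitrary frozen variables. For $t \ge 0$,
let $s_{t+1}$ be obtained from $s_t$ by mutating at all vertices of $I_t$. We
denote the cluster variables of $s_t$ by $x_j(t)$ for $j \in I_t$ and $x_i(t+1)$
for $i \in I_{t+1}$. In the quiver of $s_t$, the arrows from $I_t$ to $I_{t+1}$
form $\Gamma$, and the others form $\Delta$.

For $j \in I_t$, let $y_j(t+1)$ be the element $\hat y_j$ of $s_t$. For $i \in
I_{t+1}$, the element $\hat y_i$ of $s_t$ is then $y_i(t)^{-1}$ by
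\eqref{eq:yhat}; when $t=0$ we take this as the definition of $y_i(0)$. For $t \ge
1$, the exchange relations read
\begin{equation}\label{eq:T}
x_i(t-1)\,x_i(t+1) = \epsilon_i(t)\,\big(1+y_i(t)\big)
\prod_{j \in I_t} x_j(t)^{\Gamma_{ij}} \qquad (i \in I_{t+1}),
\end{equation}
where $\epsilon_i(t)$ is a monomial in the frozen variables. In $s_{t-1}$ we have
$b_{ij} = \Gamma_{ij}-\Delta_{ij}$ and $[b_{ij}]_+ = \Gamma_{ij}$ for $i \in
I_{t+1}$ and $j \in I_t$. Hence \eqref{eq:yhat} gives
\begin{equation}\label{eq:Y}
y_j(t-1)\,y_j(t+1) = \prod_{i \in I_{t+1}}
y_i(t)^{\Gamma_{ij}}\big(1+y_i(t)\big)^{\Delta_{ij}-\Gamma_{ij}}
\qquad (j \in I_t).
\end{equation}

\section{Orders of vanishing}

In this section we assume that $\gamma \ge 2$ and that the extended exchange
matrix has full rank. We scale $u$ so that its largest entry is $1$.

Fix an even integer $m \ge 2$. By the rank assumption, the characters
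$$
y_i(m) \quad (i \in I_1) \qquad\text{and}\qquad y_j(m+1) \quad (j \in I_0)
$$
define a smooth surjective homomorphism $T_{s_m} \to \G_m^n$. For short, we write
$z_i := 1+y_i(m)$ and $\eta_j := y_j(m+1)$. The subvariety
$$
Z_m := \{ z_i = 0 \text{ for all } i \in I_1 \} \subset T_{s_m}
$$
is non-empty and smooth, of pure codimension $|I_1|$.

\begin{prop}\label{prop:order}
For every closed point $p \in Z_m$ and every $j \in I_0$, we have
$$
\ord_p\big(x_j(0)\big) \ge m\,u_j.
$$
\end{prop}

We will compute a weighted order in place of $\ord_p$. Complete the functions
$z_i$ and $\eta_j-\eta_j(p)$ to a regular system of parameters at $p$. Expand a
non-zero $f \in \O_{M,p}$ as $f = \sum_\alpha f_\alpha z^\alpha$, where the
$f_\alpha$ are power series in the parameters other than the $z_i$, and set
$$
w(f) := \min\Big\{ \sum_{i \in I_1} \alpha_i u_i \;\Big|\; f_\alpha \ne 0 \Big\}.
$$
This defines a real valuation $w$ of $K$ that vanishes on the units of $\O_{M,p}$.
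The expansion of $f$ contains a monomial of total degree $\ord_p(f)$, and hence
\begin{equation}\label{eq:compare}
w(f) \le \ord_p(f) \quad\text{for all } 0 \ne f \in \O_{M,p}.
\end{equation}

The main point is that no cancellation occurs in the exchange relations that lead
from $s_{m-1}$ back to $s_0$. When $\gamma = \delta$ the two terms of each relation
have the same value, so we separate them by a valuation of rank two. Define
$$
c_0 = 0, \qquad c_1 = 1, \qquad c_{r+1} = \gamma c_r-c_{r-1}.
$$
Since $\gamma \ge 2$, induction gives $c_{r+1}-c_r \ge c_r-c_{r-1} \ge 1$, and thus
$c_r \ge r$.

\begin{lem}\label{lem:no-cancellation}
We have $w\big(1+y_i(t)\big) = 0$ for $0 \le t < m$ and $i \in I_{t+1}$.
\end{lem}

\begin{proof}
The $z_i$ and $\eta_j$ are algebraically independent. By \eqref{eq:Y}, the field
$K_0$ that they generate contains every $y_i(t)$. Let $\nu$ be the monomial
valuation of $K_0$, with values in the lexicographically ordered group $\R^2$,
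given by
$$
\nu(z_i) = (u_i,0) \quad\text{and}\quad \nu(\eta_j) = (0,-u_j).
$$
On a polynomial $\sum f_\alpha(\eta)z^\alpha$, the first coordinate of $\nu$ is the
least weight of an exponent $\alpha$ with $f_\alpha \ne 0$. It therefore agrees
with $w$ on $K_0$.

Let $\theta := (\delta-\gamma,1)$, which is a positive element of $\R^2$. We claim
that
\begin{equation}\label{eq:claim}
\nu\big(y_i(m-r)\big) = c_r u_i\,\theta
\quad\text{for } 0 \le r \le m \text{ and } i \in I_{r+1}.
\end{equation}
For $r=0$ this holds because $y_i(m) = z_i-1$. For $r=1$, relation \eqref{eq:Y}
with $t=m$ gives
$$
\nu\big(y_j(m-1)\big)
= -\nu(\eta_j)+\sum_{i \in I_1}(\Delta_{ij}-\Gamma_{ij})\,\nu(z_i)
= \big((\delta-\gamma)u_j,\,u_j\big).
$$
Suppose that $1 \le r<m$ and that \eqref{eq:claim} holds for $r-1$ and $r$. Since
$c_r>0$, we have $\nu(1+y_i(m-r)) = 0$. Relation \eqref{eq:Y} with $t = m-r$ then
gives
$$
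\nu\big(y_j(m-r-1)\big)
= \sum_i \Gamma_{ij}\,c_r u_i\,\theta-c_{r-1}u_j\,\theta = c_{r+1}u_j\,\theta.
$$
This proves the claim. It follows that $\nu(1+y_i(t)) = 0$ for $t<m$, and we
conclude by taking first coordinates.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:order}]
We show by induction that
$$
w\big(x_i(m-r)\big) = c_r u_i
\quad\text{for } 0 \le r \le m \text{ and } i \in I_r.
$$
All variables of $s_m$, including the frozen ones, are units at $p$. This gives
the case $r=0$. By \eqref{eq:T} with $t=m$, the function $x_i(m-1)$ is a unit
multiple of $z_i$, which gives the case $r=1$. For $1 \le r<m$, relation
\eqref{eq:T} with $t=m-r$ and Lemma~\ref{lem:no-cancellation} give
$$
w\big(x_i(m-r-1)\big) = \sum_j \Gamma_{ij}\,c_r u_j-c_{r-1}u_i = c_{r+1}u_i.
$$
In particular $w(x_j(0)) = c_m u_j \ge m u_j$ for $j \in I_0$. The function
$x_j(0)$ is regular at $p$ by the Laurent phenomenon, so \eqref{eq:compare}
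applies.
\end{proof}

\begin{cor}\label{cor:infinite}
If $\gamma \ge 2$ and the extended exchange matrix has full rank, then any finite
union of cluster tori is disjoint from $Z_m$ for all large even $m$. In particular,
$M$ is not of finite type.
\end{cor}

\begin{proof}
The function $x_j(0)$ does not depend on $m$. Apply Lemma~\ref{lem:bounded} and
Proposition~\ref{prop:order}.
\end{proof}

\begin{cor}\label{cor:subquiver}
Consider any seed of full rank whose quiver contains, as a full subquiver, a
connected bipartite recurrent quiver with $\min\{\gamma,\delta\} \ge 2$. Then its
cluster manifold is not of finite type.
\end{cor}

\begin{proof}
Freeze the vertices outside the subquiver. The resulting seed has full rank, and
its cluster tori are among those of the given seed. Thus some cluster variable has
unbounded order of vanishing, and Lemma~\ref{lem:bounded} applies.
\end{proof}

\begin{rmk}
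The proof of Proposition~\ref{prop:order} works over any field, provided that $p$
is a rational point and $T_{s_m} \to \G_m^n$ is smooth. For the quiver of
Theorem~\ref{thm:example} this map has degree $25$, and $Z_m$ contains the points
with $x_1(m) = x_3(m) = -1$. Hence, if $q$ is prime to $5$, the cluster manifold of
this quiver over $\F_q$ has infinitely many rational points.
\end{rmk}

\section{The Dynkin case}

We now treat the case $\gamma<2$. Recall that $s_0$ has {\it principal
coefficients} if $N=2n$ and the bottom block of its matrix is the identity. The
columns of the bottom block of any other seed are called its {\it $c$-vectors}. A
{\it maximal green sequence} is a sequence of mutations starting at $s_0$, each
performed at a vertex whose $c$-vector is non-negative, at the end of which all
$c$-vectors are non-positive. We use the following consequence of
\cite[Theorem~0.12 and Proposition~0.14]{GHKK}.

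\begin{thm}[\cite{GHKK}]\label{thm:GHKK}
If a quiver has a maximal green sequence, then its upper cluster algebra with
principal coefficients is a finitely generated $k$-algebra.
\end{thm}

For square products of Dynkin quivers, the next lemma goes back to Keller
\cite{Kel}.

\begin{lem}\label{lem:green}
Suppose that $\gamma<2$, and let $h$ be the common Coxeter number of the
components of $\Gamma$. Then the mutations leading from $s_0$ to $s_h$ form a
maximal green sequence.
\end{lem}

\begin{proof}
Identify the standard basis of $\Z^n$ with the simple roots $\alpha_i$ of the root
system of $\Gamma$. Let $\tau_t$ be the product of the commuting simple
reflections indexed by $I_t$, and let $\sigma_t := \tau_0\tau_1\cdots\tau_{t-1}$.
The product defining $\sigma_h$ is a reduced expression of the longest element of
the Weyl group; see \cite[Chapter~V, \S6, Exercise~2]{Bou}, applied to each
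component. Therefore $\sigma_t(\alpha_l)$ is positive for $t<h$ and $l \in I_t$,
and $\sigma_h(\alpha_j)$ is negative for every $j$.

It thus suffices to show that the $c$-vectors of $s_t$ are $\mathbf c_j =
\sigma_t(\alpha_j)$ for $t \le h$. This is clear for $t=0$. Assume it for some
$t<h$. Then $\mathbf c_l \ge 0$ for all $l \in I_t$. By \eqref{eq:matrix}, the
mutations at $I_t$ replace $\mathbf c_l$ by $-\mathbf c_l$ for $l \in I_t$, and
replace $\mathbf c_j$ by $\mathbf c_j+\sum_{l \in I_t}\Gamma_{lj}\mathbf c_l$ for
$j \in I_{t+1}$. These are the images of the simple roots under $\sigma_t\tau_t =
\sigma_{t+1}$.
\end{proof}

The opposite of $Q$ is bipartite recurrent with the same two graphs, so it has a
maximal green sequence as well. Orientation conventions therefore play no role
when we apply Theorem~\ref{thm:GHKK}.

\begin{prop}\label{prop:finite}
If $\gamma<2$, then $M$ is of finite type for every choice of frozen variables.
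\end{prop}

\begin{proof}
Let $\U^{\rm prin}$ be the upper cluster algebra of $Q$ with principal
coefficients. It is Noetherian by Lemma~\ref{lem:green} and
Theorem~\ref{thm:GHKK}. We index the seeds of $\U^{\rm prin}$ and $\U$ by the same
sequences of mutations. The ideal of $\U^{\rm prin}$ generated by the elements
$\pi_s^{\rm prin}$ is generated by finitely many of them.

Consider the homomorphism $\phi$ of initial Laurent rings that fixes
$x_1,\dots,x_n$ and sends the $j$-th principal coefficient to
$\prod_{i>n}x_i^{b_{ij}}$. By the separation formula \cite[Theorem~3.7]{FZ4},
$\phi$ sends each cluster variable to the corresponding cluster variable of $\U$,
multiplied by a Laurent monomial in the frozen variables. Hence $\phi(\U^{\rm
prin}) \subseteq L_s$ for all $s$, and $\phi(\pi_s^{\rm prin})$ is a unit multiple
of $\pi_s$. It follows that the ideal of $\U$ generated by the $\pi_s$ is generated
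by finitely many of them, and Remark~\ref{rmk:noetherian} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ADE}]
The case of a single vertex is covered by Corollary~\ref{cor:rank3}. Otherwise, by
Lemma~\ref{lem:PF}, one of the two graphs is a union of ADE diagrams if and only if
$\min\{\gamma,\delta\}<2$. The theorem follows from Corollary~\ref{cor:infinite}
and Proposition~\ref{prop:finite}.
\end{proof}

\begin{eg}
Let $C$ be an indecomposable symmetric generalized Cartan matrix, indexed by a set
$J$. Take $I_t = J \times \{t\}$ for $t = 0,1$. Let $\Gamma$ have two edges between
$(i,0)$ and $(i,1)$, and let $\Delta$ have $-C_{ij}$ edges between $(i,0)$ and
$(j,1)$ for $i \ne j$. This is the quiver of the $Q$-system of $C$ (cf.\
\cite{Ked}), and it is recurrent. The spectral radii of $\Gamma$ and $\Delta$ are
$2$ and that of $2\,\mathrm{Id}-C$, respectively. Hence, with principal
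coefficients, the cluster manifold is a variety if and only if $C$ is positive
definite. Since $\det B = (\det C)^2$, the same holds without frozen variables
whenever $\det C \ne 0$.
\end{eg}

\section{Cohomology and rings of invariants}

We first take $k=\C$ and consider the complex manifold $M(\C)$. In the next lemma
the quiver is arbitrary.

\begin{lem}\label{lem:betti}
In the case of full rank, $H^i(M(\C),\Q)$ is finite dimensional for $i \le 3$. If
$M \setminus M_{s_0}$ has infinitely many irreducible components of codimension
two, then $H^4(M(\C),\Q)$ is infinite dimensional.
\end{lem}

\begin{proof}
We write $M$ for $M(\C)$ and omit the coefficients. By Corollary~\ref{cor:codim},
$F := M \setminus M_{s_0}$ is a closed analytic subset of dimension at most $N-2$.
Poincar\'e duality identifies $H^i(M,M_{s_0})$ with the Borel--Moore homology group
$H^{BM}_{2N-i}(F)$. This group vanishes for $i \le 3$. For $i=4$, the fundamental
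classes of the components of $F$ of dimension $N-2$ are linearly independent in it.
Both assertions now follow from the exact sequence
$$
H^{i-1}(M_{s_0}) \to H^i(M,M_{s_0}) \to H^i(M) \to H^i(M_{s_0}),
$$
since the variety $M_{s_0}$ has finite Betti numbers.
\end{proof}

Proposition~\ref{prop:sharp} follows from Corollary~\ref{cor:rank3} and
Lemma~\ref{lem:betti}.

\begin{proof}[Proof of Theorem~\ref{thm:example}]
By Example~\ref{eg:cycle}, we have $\gamma=2$, $\delta=3$ and $\det B = 25$. The
first assertion therefore follows from Corollary~\ref{cor:infinite}.

The variety $M_{s_0}$ is covered by finitely many cluster tori, so $Z_m \subseteq
M \setminus M_{s_0}$ for all large even $m$. Since $|I_1| = 2$, the subvariety
$Z_m$ has codimension two. By Corollary~\ref{cor:codim}, each of its components is
then a dense open subset of a codimension two component of $M \setminus M_{s_0}$.
Suppose that there were only finitely many of the latter, and choose a cluster
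torus meeting each of them. The union of these tori would meet $Z_m$ for all large
even $m$, contrary to Corollary~\ref{cor:infinite}. We conclude by
Lemma~\ref{lem:betti}.
\end{proof}

We return to an arbitrary algebraically closed field $k$ of characteristic zero.
Let $R$ be a subalgebra of a finitely generated domain over $k$. The elements $f
\in R$ such that $R[f^{-1}]$ is finitely generated form a radical ideal of $R$,
called the {\it finite generation ideal} \cite{DK}.

\begin{cor}
Let $\U$ be the upper cluster algebra of the quiver of Theorem~\ref{thm:example}.
Then $\U$ is the ring of invariants of an action of $\G_a$ on an affine variety,
and its finite generation ideal is not the radical of a finitely generated ideal.
\end{cor}

\begin{proof}
By Corollary~\ref{cor:codim}, $\U$ is the ring of functions of the smooth
quasi-affine variety $M_{s_0}$. By a theorem of Winkelmann \cite{Win}, the ring of
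functions of any normal quasi-affine variety is the ring of invariants of an
action of $\G_a$ on an affine variety.

Let $\Omega \subseteq \Spec\U$ be the complement of the zero locus of the finite
generation ideal. It is locally of finite type, and it contains $M$ because every
$\pi_s$ belongs to the ideal. If the ideal were the radical of a finitely generated
one, then $\Omega$ would be quasi-compact, hence Noetherian. Its open subset $M$
would then be of finite type, contradicting Theorem~\ref{thm:example}.
\end{proof}

\begin{rmk}\label{rmk:open}
For a general quiver, Lemma~\ref{lem:pair} shows that $M$ is of finite type if only
finitely many seeds have two non-adjacent vertices, while
Corollary~\ref{cor:subquiver} gives an obstruction. We do not know a necessary and
sufficient condition, even for four vertices.
\end{rmk}

\end{document}
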